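\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ee}[1]{\,{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cF}{{\cal F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\step}[2]{\medskip\noindent{\em Step #1: #2}}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.4cm}

\begin{center}
{\Large \bf Anyon singularities characterize the\\[2mm]
Calogero-Moser-Sutherland models}
\end{center}
\vspace{.5cm}

\begin{abstract}
We prove a converse of Langmann's identity for the elliptic
Calogero-Sutherland (eCS) model. Suppose that two Schr\"odinger operators with
arbitrary potentials, in $N\geq3$ and $M\geq3$ variables, agree on a function
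that has the short distance singularities of an anyon correlation function with
statistics parameter $\la\neq0,1$. Then both are eCS Hamiltonians, or both are
Inozemtsev Hamiltonians, or they belong to an explicit list of trigonometric and
rational cases. We also determine the function. No pair structure, symmetry or
product form is assumed. The result fails for $N=M=2$ and for $\la=0,1$.
\end{abstract}

The quantum Calogero-Moser-Sutherland (CMS) models describe particles in one
dimension whose pair potential is the Weierstrass function $\wp$ or one of its
trigonometric and rational limits \cite{C,Su,OP}. Inozemtsev's model \cite{I}
adds mirror images of the particles and an external field. In the elliptic case,
much of what is known about the eigenfunctions of these models comes from kernel
functions. These are functions of two sets of variables on which two
Hamiltonians, one for each set, act in the same way.

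Langmann \cite{L00} discovered that the correlation function of anyons on a
circle at finite temperature is a kernel function of the elliptic
Calogero-Sutherland (eCS) Hamiltonian. His identity has since been extended to
unequal particle numbers, to deformed models and to the Inozemtsev model
\cite{L06,R,HL,L10,LT}. The identity and its relativistic analogue have led to
series solutions \cite{L14,LNS} and to $Q$-operators \cite{RR}. These works start
from a CMS model and produce or use an identity. Langmann also proposed, at the
end of \cite{L00}, that the identity is what sets the CMS models apart. The
evidence there is that, within a family of quasi-free representations of the
boson field, the operator relation used in his derivation holds only for the
thermal ones. In this letter we give the proposal a precise form and prove it.
Of the anyon correlation function we keep only the singularities near one point
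where all particles meet, and we allow arbitrary many-body potentials. We find
all solutions of the resulting problem.

We know of two earlier kinds of characterization of the CMS models. One asks for
a ground state that is a product of pair functions. It leads to the functional
equation of Sutherland \cite{Su75} and Calogero \cite{C75}; see \cite{BP} for
unequal particles and \cite{IM,KW} for external fields. The other asks for a full
family of commuting differential operators invariant under a Weyl group
\cite{OS}. Neither hypothesis is made here. The main point of our proof (Steps
1--3 below) is that the singularities alone force pair potentials and, up to a
function of two collective variables, a product form. Only then do we meet
functional equations of the classical kind (Steps 5 and 7). We borrow three
tools: expansion along a characteristic hyperplane in the manner of Hadamard, the
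cancellation condition for supersymmetric functions (see \cite{SV} for its role
in CMS theory), and power sums as collective variables \cite{AJL}.

Our conventions are as follows. Let $n=N+M$, $\nu=N-M$ and
$X=(x_1,\ldots,x_N,y_1,\ldots,y_M)\in\C^n$. Put $m_J=1$ for $J\leq N$ and
$m_J=-1$ for $J>N$, and write $X_{JK}=X_J-X_K$ and $\pa_J=\pa/\pa X_J$. For
$\la\in\C$ let $\gamma=2\la(\la-1)$ and $\gamma_{JK}=\gamma(m_J+m_K)/2$. We say
that $F$ is {\em of anyon type} if
\begin{equation}\label{anyon}
F=F_0\ee{S},\qquad F_0=\prod_{J<K}X_{JK}^{\la m_Jm_K},\qquad
S\ \mbox{holomorphic near }X=0 .
\end{equation}
The branch of $F_0$ plays no role. The identity to be studied is
\begin{equation}\label{id}
\Bigl(-\sum_{j=1}^N\frac{\pa^2}{\pa x_j^2}+U(x)\Bigr)F=
\Bigl(-\sum_{k=1}^M\frac{\pa^2}{\pa y_k^2}+\tilde U(y)\Bigr)F .
\end{equation}
It says that the meromorphic function $W[F]=F^{-1}\sum_Jm_J\pa_J^2F$ equals
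$U(x)-\tilde U(y)$. We call a function of this form {\em separated}. We use the
power sums
\[
P_k=\frac1k\sum_Jm_JX_J^k\qquad(k\geq1)
\]
and the divided difference $f[t,s]=(f(t)-f(s))/(t-s)$. The Weierstrass functions
$\wp,\zeta,\sigma$ \cite{WW} belong to a lattice $\Lambda$ of rank two, one or
zero, so that their trigonometric and rational limits are included.

Here is the list of solutions. Each $F$ may be multiplied by a non-zero constant,
and additive constants in the potentials are suppressed. The letter $\Phi$
denotes a holomorphic function that does not vanish at $X=0$.

\medskip\noindent
(A) Let $N=M$, let $\Phi$ be arbitrary, and
\begin{equation}\label{A}
F=\Phi(P_1)\prod_{J<K}\sigma(X_{JK})^{\la m_Jm_K},\qquad
U(x)=\tilde U(x)=\gamma\sum_{j<k}\wp(x_j-x_k).
\end{equation}
This is the identity of \cite{L00}. Replacing $\sigma$ by a theta function only
changes $\Phi$, because $\sum_{J<K}m_Jm_KX_{JK}^2=2\nu P_2-P_1^2$.

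\medskip\noindent
(B) Let $r(z)=r_0+r_1z+r_2z^2+r_3z^3$ and $h(z)=h_0+h_1z+h_2z^2$. Let $z(t)$ and
$\psi(t)$ be holomorphic near $0$, with $z'(0)\neq0$, $z'^2=r(z)$ and
$z'\psi'=h(z)$. With $z_J=z(X_J)$, let
\begin{equation}\label{B}
F=\prod_Jz'(X_J)^{\la/2}\ee{m_J\psi(X_J)}\prod_{J<K}(z_J-z_K)^{\la m_Jm_K}.
\end{equation}
Then $U=\gamma\sum_{j<k}V(z(x_j),z(x_k))+\sum_jU_+(z(x_j))$, and $\tilde U$ is
the same expression in $y$ with $U_-$ in place of $U_+$. Here
$h_\pm=\la r'/4\pm h$ and
\begin{align*}
V(z_1,z_2)&=\frac{r_0+r_2z_1z_2+\frac12(r_1+r_3z_1z_2)(z_1+z_2)}{(z_1-z_2)^2},\\
U_\pm(z)&=h_\pm'+\frac{h_\pm(h_\pm-\frac12r')}{r}
+\la(\pm\nu-1)\Bigl(\pm2h_2+\frac{r_3}2(1+\la\pm2\la\nu)\Bigr)z .
\end{align*}
In the generic case $z=\wp(t+a)$, with half periods $\omega_0=0,\omega_1,
\omega_2,\omega_3$, these are the potentials $\wp(t-s)+\wp(t+s+2a)$ and
$\sum_{i=0}^3g_i^\pm(g_i^\pm-1)\wp(t+a+\omega_i)$ of the Inozemtsev model, where
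$g_i^\pm=\la/2\pm d_i$ and $\sum_id_i=-2\la\nu$. This is the stationary case of
the identity of Langmann and Takemura \cite{LT}. The other choices of $r$ give
its degenerations.

\medskip\noindent
(C) Let $F=\Phi F_1$, where $F_1$ is one of three special members of (B), with
$z=\ee{2\ii\mu t}$, $z=(t+a)^2$ or $z=t$, and $\Phi$ solves a linear equation:
\begin{itemize}
\item[(C1)] $F_1=\prod_{J<K}(\sin\mu X_{JK})^{\la m_Jm_K}$ with $\mu\neq0$, and
$\Phi=\Phi(P_1)$ obeys
\[
\nu\Phi''=(\ell_0+\ell_1P_1)\Phi .
\]
\item[(C2)] $F_1=\prod_J\hat X_J^{\la/2+m_Jd}\prod_{J<K}
(\hat X_J^2-\hat X_K^2)^{\la m_Jm_K}$ with $\hat X_J=X_J+a$, $a\neq0$, and
$\Phi=\Phi(Q)$, where $Q=\frac12\sum_Jm_J\hat X_J^2$, obeys
\[
2Q\Phi''+(\kappa+\la\nu^2+2d\nu)\Phi'=(\ell_0+\ell_2Q)\Phi .
\]
\item[(C3)] $F_1=F_0$, and $\Phi=\Phi(P_1,P_2)$ obeys
\[
\nu\Phi_{11}+2P_1\Phi_{12}+2P_2\Phi_{22}+\kappa\Phi_2
=(\ell_0+\ell_1P_1+\ell_2P_2)\Phi .
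\]
\end{itemize}
Here $\kappa=\la\nu^2+(1-\la)n$, the numbers $d,\ell_i$ are constants, and
$\Phi_k=\pa\Phi/\pa P_k$. The potentials are those of $F_1$ with an additional
external field, which is $\ell_1t$, $\ell_2(t+a)^2/2$ and $\ell_1t+\ell_2t^2/2$
respectively.

\bigskip\noindent
{\bf Theorem.} {\em Let $N,M\geq3$ and $\la\in\C\setminus\{0,1\}$. The functions
{\rm(A)--(C)} are of anyon type and obey Eq.~\eqref{id} with the stated
potentials. Conversely, let $F$ be of anyon type and obey Eq.~\eqref{id} for some
functions $U,\tilde U$. Then a function $F_*$ from {\rm(A)--(C)} obeys
Eq.~\eqref{id} with the same $U,\tilde U$, and it can be chosen so that $F=F_*$
if $\la\notin\{2,3,\ldots\}$. If $\la\in\{2,3,\ldots\}$, it can be chosen so that
$F-F_*$ is $\prod_{j<k}(x_j-x_k)^\la\prod_{j<k}(y_j-y_k)^\la$ times a holomorphic
function.}

\bigskip
The extra term for integer $\la$ does occur: one may add
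$\prod_{j<k}(x_j-x_k)^\la\prod_{j<k}(y_j-y_k)^\la$ itself to $F_0$.

Every $U$ in the list is a sum of one-body terms and of pair terms
$\gamma\wp(x_j-x_k)$, with or without mirror terms $\gamma\wp(x_j+x_k+2a)$. A
lattice of rank two without mirror terms occurs only in (A). Translation
invariance excludes mirror terms and non-constant one-body terms. In the setting
of \cite{L00} the theorem therefore says the following. {\em For $N=M\geq3$ and
$\la\neq0,1$, a translation invariant $N$-body potential $U$ occurs in an
identity \eqref{id} with $F$ of anyon type if and only if it is
$\gamma\sum_{j<k}\wp(x_j-x_k)$ up to a constant. If $\Lambda$ has rank two and
$\la$ is not a positive integer, then $F$ is Langmann's function times a function
of $\sum_j(x_j-y_j)$.}

We first verify the list, by formulas that will also serve for the converse. Let
$\theta(t)=\sigma(t)\ee{-ct^2/2}$ and $Z=\theta'/\theta$. For arbitrary
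holomorphic $\chi$ and $\psi$, with $\alpha=\psi'$, consider
\begin{equation}\label{FA}
F=\ee{\chi(P_1)}\prod_J\ee{m_J\psi(X_J)}\prod_{J<K}\theta(X_{JK})^{\la m_Jm_K}.
\end{equation}
Then $\pa_J\log F=m_J(\chi'+\alpha(X_J)+\la\sum_{K\neq J}m_KZ(X_{JK}))$. As in
\cite{L10}, we remove the three-body terms of $W[F]$ with the identity
$(\sum_iZ(t_i))^2=\sum_i\wp(t_i)$, valid for $t_1+t_2+t_3=0$ \cite{WW}. The
result is
\begin{align}
W[F]={}&\sum_{J<K}\bigl[\gamma_{JK}\wp(X_{JK})+\la m_Jm_KE(X_J,X_K)\bigr]
+\nu\bigl(\chi''+\chi'^2-\la c(n-1)\bigr)\nonumber\\
&+\sum_J\bigl[\alpha'(X_J)+m_J\alpha(X_J)^2+2m_J\chi'\alpha(X_J)\bigr],\label{WA}
\end{align}
where
\[
E(t,s)=2(\alpha(t)-\alpha(s))Z(t-s)+\la\nu(Z^2-\wp)(t-s).
\]
For $\alpha=0$ this proves (A). It also proves (C1), since $Z^2-\wp$ is constant
when $\theta$ is a sine.

Next take $F$ as in Eq.~\eqref{B}, but allow any holomorphic $\psi$, so that $h$
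is any holomorphic function. We use $\pa_t^2=r\pa_z^2+\frac12r'\pa_z$ and
\begin{gather}
V(z_1,z_2)=\frac{r(z_1)}{(z_1-z_2)^2}-\frac{r'(z_1)}{2(z_1-z_2)}+\frac{r_3z_1}2,
\nonumber\\
\sum_{\rm cyclic}\frac{r(z_1)}{(z_1-z_2)(z_1-z_3)}=r_2+r_3(z_1+z_2+z_3).\label{cyc}
\end{gather}
Up to a constant we obtain
\begin{align}
W[F]={}&\sum_{J<K}\gamma_{JK}V(z_J,z_K)+\sum_{J\leq N}U_+(z_J)-\sum_{J>N}U_-(z_J)
\nonumber\\
&+2\la\sum_{J<K}m_Jm_K\bigl(h[z_J,z_K]-h_2(z_J+z_K)\bigr),\label{WB}
\end{align}
where $h_2$ may be any constant, since it cancels. This proves (B). Moreover,
the mixed derivative of $h[z_1,z_2]$ equals $h'''/6$ on the diagonal. Hence {\em
a function of the form \eqref{B} obeys an identity \eqref{id} only if $h$ is a
polynomial of degree at most two.}

Finally, for $\Phi=\Phi(P_1,P_2)$ the chain rule gives
\begin{align}
\Phi\cdot\bigl(W[\Phi F_1]-W[F_1]\bigr)={}&\nu\Phi_{11}+2P_1\Phi_{12}
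+2P_2\Phi_{22}+n\Phi_2\nonumber\\
&+2\sum_J(\Phi_1+X_J\Phi_2)\,\pa_J\log F_1 .\label{WC}
\end{align}
In (C2) and (C3) the function $F_1$ is homogeneous in $\hat X$ and $X$
respectively. By Euler's relation, the right side of Eq.~\eqref{WC} is then the
left side of the stated equation for $\Phi$. This completes the verification.

We turn to the converse, which takes seven steps. All functions are considered
on sufficiently small polydiscs, and variables used as subscripts denote
derivatives. We have $W[F_0]=\sum_{J<K}\gamma_{JK}X_{JK}^{-2}$, which is
separated, and $W[F]=W[F_0]+w[S]$ with
\begin{equation}\label{w}
w[S]=\sum_Jm_J\bigl(\pa_J^2S+(\pa_JS)^2\bigr)
+2\la\sum_{J<K}\frac{m_K\pa_JS-m_J\pa_KS}{X_{JK}} .
\end{equation}
The hypothesis is thus $w[S]=u(x)-\tilde u(y)$, where $u$ and $\tilde u$ are
necessarily meromorphic. We write
\[
\av{f(t)}=\sum_Jm_Jf(X_J),\qquad \avv{f(t,s)}=\sum_{J,K}m_Jm_Kf(X_J,X_K),
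\]
with the terms $J=K$ included. These sums do not change when a pair of equal
variables $x_j=y_k$ is omitted.

\step{1}{There are holomorphic functions $\psi(t)$, $e(t,s)$ and $\phi(P_1,P_2)$,
with $e$ symmetric and $e_{tt}=e_{ss}$, such that $S$ differs from
\begin{equation}\label{Sstar}
S_*=T+\phi(P_1,P_2),\qquad T=\av{\psi}+\frac\la2\avv{e},
\end{equation}
by a function $R$ divisible by $\prod_{j,k}(x_j-y_k)^2$.}

A separated function has no pole along $x_j=y_k$. Since $\la\neq0$,
Eq.~\eqref{w} gives
\begin{equation}\label{cancel}
(\pa_{x_j}+\pa_{y_k})S=0\quad\mbox{on }x_j=y_k .
\end{equation}
In other words, $S$ does not change when a pair of equal variables $x_j=y_k$ is
moved. Put $x_1=t+\eps/2$ and $y_1=t-\eps/2$, and let $X'=(x',y')$ be the other
$n-2$ variables. Then
\[
S=S'(X')+\eps D(t;X')+O(\eps^2),
\]
with $S'$ independent of $t$. On $x_1=y_1=x_j$, Eq.~\eqref{cancel} gives
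$S_{x_1}=-S_{y_1}=S_{x_j}$, and on $x_1=y_1=y_k$ it gives $S_{x_1}=-S_{y_k}$.
Therefore
\begin{equation}\label{grad}
\pa_KS'=m_KD(X_K;X')\quad\mbox{for each variable $X_K$ in $X'$}.
\end{equation}
Now let $\eps\to0$ in Eq.~\eqref{w}. We have
$\pa_{x_1}^2-\pa_{y_1}^2=2\pa_t\pa_\eps$, and $S_{x_1}^2-S_{y_1}^2\to0$. The pair
$(x_1,y_1)$ contributes $-2\la D_t$. The contributions of the pairs $(x_1,X_K)$
and $(y_1,X_K)$ cancel. Hence
\begin{equation}\label{restr}
w[S]\big|_{\eps=0}=2(1-\la)D_t+w[S'],
\end{equation}
where $w[S']$ is formed in the variables $X'$. Differentiation in $t$ gives
\[
2(1-\la)D_{tt}=u_{x_1}(t,x')-\tilde u_{y_1}(t,y').
\]
The function $D$ inherits Eq.~\eqref{cancel} in the variables $X'$. It follows
that
\begin{equation}\label{mixed}
u_{x_1x_2}(t,s,x_3,\ldots,x_N)=\tilde u_{y_1y_2}(t,s,y_3,\ldots,y_M).
\end{equation}
Both sides therefore depend only on $t$ and $s$; call them $2\la(1-\la)v(t,s)$.
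The same argument applies to any ordered pair of $x$'s together with any ordered
pair of $y$'s. So all mixed second derivatives of $u$ and $\tilde u$ are given by
this one function, and $v$ is symmetric. We obtain
\begin{equation}\label{Dtt}
\pa_KD_{tt}=\la m_Kv(t,X_K),
\end{equation}
which shows that $v$ is holomorphic. Eqs.~\eqref{grad}, \eqref{restr} and
\eqref{Dtt} hold along every hyperplane $x_j=y_k$, with the same $v$.

Choose a holomorphic $p(t,s)$ with $p_{tts}=v$. By Eq.~\eqref{Dtt},
\begin{equation}\label{D}
D=\psi'(t)+\la\sum_Km_Kp(t,X_K)+A(X')+C(X')\,t
\end{equation}
for some holomorphic $\psi,A,C$. By Eq.~\eqref{grad} the form
$\sum_Jm_JD(X_J;X')\,\dd X_J$ is closed, that is,
\[
\la\sum_{J\neq K}m_Jm_Kp_s(X_J,X_K)\,\dd X_K\wedge\dd X_J
+\dd A\wedge\dd P_1+\dd C\wedge\dd P_2=0 .
\]
Take the wedge product with $\dd P_1\wedge\dd P_2$. Since $n-2\geq4$, we find
that the antisymmetrization of $p_s(t_1,t_2)\,t_4$ in four variables
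$t_1,\ldots,t_4$ vanishes. Applying $\pa_{t_1}^2\pa_{t_2}^2$ to it leaves
$(t_4-t_3)(v_{ss}-v_{tt})(t_1,t_2)=0$. Thus $v$ is the sum of an even function of
$t-s$ and a function of $t+s$. There is then an $e$ of the same form with
$e_{ttts}=v$, and we take $p=e_t$ in Eq.~\eqref{D}. With $T$ as in
Eq.~\eqref{Sstar}, Eq.~\eqref{grad} becomes
\begin{equation}\label{dS}
\dd(S'-T)=A\,\dd P_1+C\,\dd P_2 .
\end{equation}

The function $S'$ is symmetric in $x_2,x_3$. Indeed, showing only the arguments
$(x_1,x_2,x_3;y_1)$ and moving one pair at a time, we have
\[
S(t,a,b;t)=S(a,a,b;a)=S(a,b,b;b)=S(a,b,a;a)=S(t,b,a;t).
\]
On the plane where all variables in $X'$ except $x_2,x_3$ vanish, $S'-T$ is
therefore a holomorphic function $\phi$ of $P_1,P_2$. Near a point of this plane
with $x_2\neq x_3$, the functions $P_1,P_2$ are coordinates on the plane, and
$S'-T$ is locally a function of them by Eq.~\eqref{dS}. Hence
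$S'-T=\phi(P_1,P_2)$ identically, and $A,C$ are the partial derivatives
$\phi_1,\phi_2$. This shows that $R=S-S_*$ is divisible by $(x_1-y_1)^2$.

The function $R$ obeys Eq.~\eqref{cancel}. It vanishes on $x_j=y_1$, as one sees
by moving this pair to $x_1$. It then vanishes on $x_j=y_k$, by moving this pair
to $y_1$. Let $D^R$ be its first order coefficient along $x_j=y_k$. Both $S$ and
$S_*$ obey Eq.~\eqref{Dtt}, so $D^R$ is the sum of a function of $t$ alone and a
function affine in $t$. By Eq.~\eqref{grad}, $D^R$ vanishes whenever $t$ equals
one of the $n-2$ other variables. The second divided differences of the first
summand therefore vanish. So $D^R$ is affine in $t$, and hence zero. This
completes Step 1.

\medskip
We now regard $P_1,P_2,\ldots$ as independent variables and $S_*$ as a formal
power series in them, by Taylor expansion and the rules $\av{1}=\nu$,
$\av{t^k}=kP_k$. The {\em degree} of a monomial is its number of factors $P_k$,
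and {\em affine} means of degree at most one. Put
$\nabla_t=\sum_{k\geq1}t^{k-1}\pa/\pa P_k$, so that $\nabla_t\av{f}=f'(t)$. For
a series $G$, with $D(t)=\nabla_tG$, define
\begin{equation}\label{cF}
\cF[G]=\av{D(t)^2+\nabla_t^2G}+\la\avv{D[t,s]}+(1-\la)n\frac{\pa G}{\pa P_2}.
\end{equation}
We abbreviate $\cF=\cF[S_*]$. Then
\begin{equation}\label{split}
\cF=\cF[T]+2\phi_1\av{\nabla_tT}+2\phi_2\av{t\nabla_tT}+\cF[\phi].
\end{equation}
Here $\cF[T]$ has degree at most three, the two brackets have degree at most two,
and $\cF[\phi]$ depends only on $P_1,P_2$.

\step{2}{The series $\cF$ is affine.}

On functions of the $P_k$ we have $\pa_J=m_J\nabla_{X_J}$. With $D=\nabla_tS_*$,
Eq.~\eqref{w} thus gives
\[
w[S_*]=\av{D(t)^2+\nabla_t^2S_*}+\la\avv{D[t,s]}+(1-\la)\sum_JD_t(X_J).
\]
Now $D_t=\psi''+\la\sum_Km_Ke_{tt}(t,X_K)+\phi_2$, and $e_{tt}$ is symmetric, so
the terms $e_{tt}(x_j,y_k)$ cancel. Up to a sum of one-body terms,
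\begin{equation}\label{wstar}
w[S_*]=\cF-\gamma\sum_{j<k}e_{tt}(x_j,x_k)+\gamma\sum_{j<k}e_{tt}(y_j,y_k).
\end{equation}
Put $x_1,y_1=t\pm\eps_1/2$ and $x_2,y_2=s\pm\eps_2/2$, and let $X''$ be the other
variables. We compare coefficients of $\eps_1\eps_2$ at generic $t,s,X''$. For
$w[S]$ the coefficient is zero by Eq.~\eqref{mixed}. Since $R$ is divisible by
$\eps_1^2\eps_2^2$, each term of $w[S]-w[S_*]$ is divisible by $\eps_1^2$ or by
$\eps_2^2$. So the coefficient is zero for $w[S_*]$ too. By Eq.~\eqref{wstar}
this coefficient is $\nabla_t\nabla_s\cF$, evaluated at the power sums of $X''$.

Because $N,M\geq3$, we may take $x_3,y_3=\tau\pm\eps/2$ and the rest of $X''$
equal to zero. Thus all derivatives $\cF_{kl}=\pa^2\cF/\pa P_k\pa P_l$ vanish
under the substitution
\begin{equation}\label{subst}
P_1=\eps,\qquad P_2=\eps\tau,\qquad P_i=\eps\tau^{i-1}+O(\eps^3)\quad(i\geq3).
\end{equation}
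A series in $P_1,P_2$ alone that vanishes under this substitution is zero. For
$k,l\geq3$, Eq.~\eqref{split} shows that $\cF_{kl}$ is a series in $P_1,P_2$ plus
$\sum_{i\geq3}c_iP_i$ with constants $c_i$. The coefficient of $\eps\tau^{i-1}$
gives $c_i=0$, and so $\cF_{kl}=0$. For $k\geq3$ and $l\leq2$, the derivative
$\cF_{kl}$ now depends only on $P_1,P_2$, so it is zero too. The same argument
then applies to $k,l\leq2$.

\step{3}{The function $F_*=F_0\ee{S_*}$ obeys Eq.~\eqref{id} with the same
potentials as $F$, and it is related to $F$ as stated in the theorem.}

By Step 2 and Eq.~\eqref{wstar}, $w[S_*]$ is separated. By Eq.~\eqref{restr},
$w[S]-w[S_*]$ vanishes on all hyperplanes $x_j=y_k$. If a separated function
vanishes on $x_1=y_1$ and on $x_2=y_1$, then its $x$-part depends only on $x_1$
and only on $x_2$, and so the function is zero. Hence $W[F]=W[F_*]$.

It follows that $G=F/F_*-1$ satisfies
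$\sum_Jm_J(\pa_J^2G+2\pa_JG\,\pa_J\log F_*)=0$. Suppose $G\neq0$. Along $x_1=y_1$
write $G=\eps^kG_k(t;X')+O(\eps^{k+1})$ with $G_k\neq0$; by Step 1, $k\geq2$. We
have $\pa_\eps\log F_*=-\la/\eps+O(1)$ and $\pa_t\log F_*=O(\eps)$. The
coefficient of $\eps^{k-1}$ in the equation is therefore
$2(k-\la)\pa_tG_k=0$. But $G_k$ vanishes at $t=y_2$, so it cannot be independent
of $t$. Hence $k=\la$. The same holds along each hyperplane $x_j=y_k$. So either
$G=0$, or $\la\in\{2,3,\ldots\}$ and $G$ is divisible by
$\prod_{j,k}(x_j-y_k)^\la$.

\medskip
It remains to show that $F_*$ is in the list. We drop the constant term of $S_*$.
Put $b=e_{ts}=\la^{-1}\nabla_t\nabla_sT$ and
\[
B(t,s)=\frac1{(t-s)^2}+b(t,s)=f(t-s)+g(t+s),
\]
where $f(\xi)=\xi^{-2}+O(\xi^2)$ is even and $g$ is holomorphic. We are free to
move a polynomial of degree at most two in $P_1,P_2$ between $\phi$ and $T$. This
changes $b$ by a combination of $1$, $t+s$ and $ts$, and it preserves the form
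of $B$.

\step{4}{If $b$ is a polynomial, then $F_*$ is in {\rm(B)} or {\rm(C3)}.}

If $S_*$ is affine, then $F_*$ has the form \eqref{B} with $z=t$, so it is in
(B). Otherwise write $D=\nabla_tS_*=\sum_kS_kt^{k-1}$. Since $b$ is a polynomial,
there is a largest $K$ for which $S_K$ is not constant, and all $S_k$ depend only
on $P_1,\ldots,P_K$. For $i,j>K$, Eq.~\eqref{cF} gives
$0=\cF_{ij}=2\la ijS_{i+j+2}$. So $D$ is a polynomial in $t$, of some degree
$L\geq K-1$.

Suppose $L\geq2$, and let $l=L+K-1$. Then $l>K$ and $l>L-1$, so
$l^{-1}\pa\cF/\pa P_l$ is the coefficient of $t^l$ in $D^2+\nabla_t^2S_*$. If
$L\geq K$, this coefficient is $2S_{L+1}S_K$ plus a constant, and $S_{L+1}$ is a
non-zero constant. If $L=K-1$, it is $S_K^2+\pa S_K/\pa P_K$, and $S_K$ is affine
because $K\geq3$. In neither case is it constant, which contradicts Step 2.
Hence $L\leq1$, and $S_*$ depends only on $P_1,P_2$. For $\Phi=\ee{S_*}$, the
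statement that $\cF$ is affine is the equation in (C3).

\medskip
From now on $b$ is not a polynomial. With $B_{ij}=B(t_i,t_j)$, put
\[
Y[B]=\pa_{t_1}(B_{12}B_{13})+\pa_{t_2}(B_{12}B_{23})+\pa_{t_3}(B_{13}B_{23}).
\]
If $B=z'(t)z'(s)/(z(t)-z(s))^2$ with $z$ as in (B), then $Y[B]=0$; to see this,
apply $\pa_{t_1}\pa_{t_2}\pa_{t_3}$ to Eq.~\eqref{cyc}. For $z=t$ this function
$B$ is $(t-s)^{-2}$, and for $z=\wp(t+a)$ it is $\wp(t-s)-\wp(t+s+2a)$. We also
note that, for any function $\beta$,
\begin{equation}\label{lie}
\pa_{t_1}\frac{\beta(t_1)}{(t_1-t_2)^2}+\pa_{t_2}\frac{\beta(t_2)}{(t_1-t_2)^2}
=\pa_{t_1}\pa_{t_2}\beta[t_1,t_2].
\end{equation}
Eqs.~\eqref{cF} and \eqref{lie}, together with $Y[(t-s)^{-2}]=0$, give
\begin{equation}\label{cubic}
\nabla_{t_1}\nabla_{t_2}\nabla_{t_3}\cF[T]=2\la^2Y[B].
\end{equation}

\step{5}{If $Y[B]=0$, then $B=\wp(t-s)+c$, or $B=\wp(t-s)-\wp(t+s+2a)$ with
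$2a\notin\Lambda$.}

Let $t_1,t_2\to t$ and put $t_3=s$. By Eq.~\eqref{lie},
\[
\tfrac16B_{ttt}+2g(2t)B_t+2g'(2t)B+2BB_s=0 .
\]
With $\xi=t-s$, $\eta=t+s$, $f=f(\xi)$, $g=g(\eta)$ and $g_+=g(\eta+\xi)$, this
reads
\begin{equation}\label{fg}
\tfrac16f'''-2ff'+2f'(g_+-g)+2f(g_+'+g')+\tfrac16g'''+2gg'+2\pa_\eta(gg_+)=0 .
\end{equation}
The limit $\xi\to0$ is $g'''+12gg'=0$. Two integrations show that the
non-constant solutions of $y'''=12yy'$ are the translates of Weierstrass
functions. If $g$ is constant, Eq.~\eqref{fg} gives $f=\wp$. Otherwise
$g=-\wp(\eta+2a)$, and $2a\notin\Lambda$ since $g$ is holomorphic at $0$. For this
$g$ we know that $f=\wp$ solves Eq.~\eqref{fg}. Subtracting the two equations, we
find that $(f-\wp)'(g_+-g)+(f-\wp)(g_+'+g')$ does not depend on $\eta$. The
coefficient of its third order pole at $\eta=-2a$ must vanish, so $f=\wp$.

\step{6}{The splitting $S_*=T+\phi$ can be chosen so that one of the following
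holds:
\begin{itemize}
\item[\rm(i)] $B=\wp(t-s)+c$ with $\Lambda\neq0$, and $\phi=\chi(P_1)$;
\item[\rm(ii)] $B=\wp(t-s)-\wp(t+s+2a)$ with $2a\notin\Lambda$, and $\phi=0$;
\item[\rm(iii)] $B=(t-s)^{-2}-(t+s+2a)^{-2}$ with $a\neq0$, and $\phi=\chi(Q)$
with $\chi'''\not\equiv0$.
\end{itemize}}

Arrange that $\phi$ has no terms of degree less than three. If $\phi=0$, then
$Y[B]=0$ by Step 2 and Eq.~\eqref{cubic}, and Step 5 gives (i) or (ii). Let
$\phi\neq0$, and put $\bar b=b_{ttss}$. Apply $\pa_t^2\pa_s^2\nabla_t\nabla_s$ to
Eq.~\eqref{split}. This operator differentiates only in the $P_k$ with $k\geq3$.
The first term becomes affine, while the others contain only monomials of degree
at least two. So the two parts vanish separately. Using Eq.~\eqref{cubic}, we get
\begin{gather}
\pa_{t_1}^2\pa_{t_2}^2Y[B]=0,\label{weak}\\
\phi_1\,(\pa_t+\pa_s)\bar b+\phi_2\,(t\pa_t+s\pa_s+6)\bar b=0 .\label{sym}
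\end{gather}

Suppose first that $\phi_2\not\equiv0$. Take a point where $\phi_2\neq0$, let $a$
be the value of $\phi_1/\phi_2$ there, and put $\hat t=t+a$, $\hat s=s+a$. By
Eq.~\eqref{sym}, $\bar b$ is homogeneous of degree $-6$ in $\hat t,\hat s$. It is
the sum of $g^{(4)}(t+s)$ and a holomorphic function of $\xi=t-s$. The operator
$\xi\pa_\xi+6$ must map the latter function to a constant, so that function is
constant. Hence
\[
b=c_0(\hat t+\hat s)^{-2}+\pi(t,s),\qquad \pi_{ttss}=0,\quad\pi_{tt}=\pi_{ss}.
\]
Thus $\pi$ is a polynomial of degree at most three in each variable, and so
$c_0\neq0$ and $a\neq0$. In particular $a$ is determined by $b$. Therefore
$\phi_1=a\phi_2$ identically, which means $\phi=\chi(Q)$. By Eq.~\eqref{weak} the
rational function $Y[B]$ has no pole along $\hat t_1+\hat t_2=0$. The coefficient
of the third order pole is $-2c_0(B_{13}+B_{23})$, so $B$ is odd in $\hat t$.
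This gives $c_0=-1$ and
$\pi=c_1\hat t\hat s+c_2\hat t\hat s(\hat t^2+\hat s^2)$. The part of $Y[B]$ that
is homogeneous of degree seven is $c_2^2$ times a polynomial in which
$\hat t_1^3\hat t_2^3\hat t_3$ has a positive coefficient. So $c_2=0$ by
Eq.~\eqref{weak}. Moving $\la c_1Q^2/2$ from $T$ to $\phi$, we reach (iii).

Suppose next that $\phi=\chi(P_1)$. Eq.~\eqref{sym} gives $g^{(5)}=0$. Assume
that the polynomial $g$ has degree $k\geq1$. We have
\[
Y[B]=Y[f]+Y[g]+\sum_{i<j}\bigl[\pa_{t_i}(f_{ij}g_{il})+\pa_{t_j}(f_{ij}g_{jl})\bigr],
\]
where $f_{ij}=f(t_i-t_j)$, $g_{il}=g(t_i+t_l)$, and $l$ is the third index. Apply
$(\pa_{t_1}+\pa_{t_2}+\pa_{t_3})^{k-1}$, and take the part that is even under a
simultaneous change of sign of the $t_i$. Since $Y[f]$ is odd, the result is a
polynomial plus a non-zero multiple of $\sum_{i<j}(\xi f'+2f)|_{\xi=t_i-t_j}$. By
Eq.~\eqref{weak}, $\xi f'+2f$ is a polynomial. Then so are $f-\xi^{-2}$ and $b$,
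which we have excluded. Hence $g$ is constant, and $Y[B]$ is odd and translation
invariant. By Step 2 and Eq.~\eqref{split}, the part of $\cF[T]$ of degree three
is divisible by $P_1^2$. By Eq.~\eqref{cubic} this means
$Y[B]=\beta(t_1)+\beta(t_2)+\beta(t_3)$ for some $\beta$. Translation invariance
makes $\beta$ constant, and oddness makes it zero. Step 5 now gives (i).

\step{7}{In each of the cases {\rm(i)--(iii)}, $F_*$ is in the list.}

The function $b$ determines $T$ up to the choice of $\psi$ and a constant. In
case (ii) we may thus replace $e$ by $\log z[t,s]$ with $z=\wp(t+a)$. Then $F_*$
has the form \eqref{B}, so it is in (B).

In case (iii) we take $e=\log(\hat t+\hat s)$. Eq.~\eqref{split} becomes
\[
\cF=\cF[T]+2\chi'(Q)\av{\hat t\psi'(t)}+2Q(\chi''+\chi'^2)+(\kappa+\la\nu^2)\chi' ,
\]
and $\cF[T]$ has degree at most two because $Y[B]=0$. Use
$Q,P_1,P_3,P_4,\ldots$ as variables, and differentiate in any of them except $Q$.
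Since $\chi'$ is not affine, the corresponding derivative of the affine series
$\av{\hat t\psi'}$ must vanish. Hence $\hat t\psi'=d+c_1\hat t^2$ with constants
$d,c_1$. Absorbing $c_1Q$ in $\chi$, we get $F_*=\Phi(Q)F_1$ with $F_1$ as in
(C2). By Eq.~\eqref{WC}, $W[F_*]-W[F_1]$ is a function of $Q$. It is separated,
hence affine in $Q$, and this is the equation in (C2).

In case (i) we move a multiple of $P_1^2$ between $T$ and $\phi$ to adjust $c$,
so that $Z=\zeta(t)-ct$ has a period $\omega_*\in\Lambda\setminus\{0\}$. In rank
one, $\theta$ is then a sine. The function $F_*$ has the form \eqref{FA}. Apply
$\pa_{x_1}\pa_{y_1}$ to Eq.~\eqref{WA}, and then put $x_1=y_2=t$ and $y_1=x_2=s$.
After this substitution $P_1$ and $\av{\alpha}$ do not depend on $t,s$, and $P_1$
can still take any small value. So
$\la E_{ts}+2\chi''(P_1)(\alpha'(t)+\alpha'(s))$ is independent of $t,s$. For
each fixed $P_1$, integration gives
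\begin{equation}\label{two}
\la E(t,s)-2\chi''(P_1)(t-s)(\alpha(t)-\alpha(s))+c_1(t-s)^2=\beta(t)+\beta(s)
\end{equation}
with a constant $c_1$ and a holomorphic $\beta$. Subtract this equation at two
small values $s_1,s_2$ of $s$ and solve for $\alpha(t)$. The result is
meromorphic in $t\in\C$, and $s_1,s_2$ can be chosen to make it regular at any
given point. Thus $\alpha$ is entire, and so is $\beta$. The residue of
Eq.~\eqref{two} at $t=s+\omega$, for $\omega\in\Lambda$, now gives
\begin{equation}\label{per}
\alpha(s+\omega)-\alpha(s)=-\la\nu\,\delta_\omega,\qquad
\delta_\omega=Z(t+\omega)-Z(t),
\end{equation}
where $\delta_\omega$ is a constant. In particular $\alpha$ has period
$\omega_*$.

If $\Lambda$ has rank two, then $\alpha'$ is entire and elliptic. So $\alpha$ is
affine and periodic, hence constant. The function $Z$ has one simple pole per
cell and so is not elliptic. Eq.~\eqref{per} therefore forces $\nu=0$, and $F_*$
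is in (A). If $\Lambda$ has rank one and $\chi''\equiv0$, then $F_*$ has the form
\eqref{B} with $z=\ee{2\ii\mu t}$, so it is in (B). In the remaining case choose
$P_1$ with $\chi''(P_1)\neq0$. Shift $t$ by $\omega_*$ in Eq.~\eqref{two} and
subtract. Since $E$ is periodic, $\alpha(s)$ is affine, hence constant, and we
absorb it in $\chi$. By Eq.~\eqref{WA}, $\nu(\chi''+\chi'^2)$ is separated, hence
affine in $P_1$. This is (C1), and the theorem is proved.

\medskip
Two comments on the hypotheses close this letter. The first is that the
restrictions on $N$ and $\la$ are needed in the case $N=M$ of \cite{L00}. For
$N=M=2$, let $\Pi=\prod_{j,k}(x_j-y_k)$ and $G=G(\Pi)$. Eq.~\eqref{w} gives
\[
w[\log G]=2\bigl[(x_1-x_2)^2-(y_1-y_2)^2\bigr]\frac{\Pi G''+(1-\la)G'}{G}.
\]
If $\la$ is not a positive integer, we can take $G={}_0F_1(;1-\la;\Pi)$, for
which the last factor is $1$. Then $F_0G$ obeys Eq.~\eqref{id} with
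$U=\tilde U=\gamma(x_1-x_2)^{-2}+2(x_1-x_2)^2$, and this potential is not in the
list. For $\la=0$, any $S=S_1(x)+S_2(y)$ is a solution. For $\la=1$, let $q(t)$ be
any holomorphic function, and let $K(x,y)$ be a holomorphic solution of the
Goursat problem $(\pa_x^2-\pa_y^2-q(x)+q(y))K=q[x,y]$, with $K=0$ on $x=\pm y$.
By Cauchy's determinant formula, $\det\bigl((x_j-y_k)^{-1}+K(x_j,y_k)\bigr)$ is of
anyon type, and it obeys Eq.~\eqref{id} with $U=\tilde U=\sum_jq(x_j)$.

The second comment concerns unequal particle numbers. We have not treated
$N\neq M$ when one of the two numbers is less than three. When both are at least
three, the theorem shows that eCS Hamiltonians with a lattice of rank two and
$N\neq M$ have no kernel function of anyon type. So the derivative with respect
to the period that appears in the identities of \cite{L06,L10} cannot be removed
by any non-vanishing holomorphic correction factor. Whether those
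non-stationary identities are also characterized by their singularities is a
question we leave open.

\end{document}
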